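\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pac}{\mathcal{P}_{ac}}
\newcommand{\Rdcov}{\mathrm{RdCov}}
\newcommand{\Ren}{\mathrm{RE}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wto}{\overset{w}{\longrightarrow}}
\newcommand{\asto}{\overset{a.s.}{\longrightarrow}}

\title{\bf Short Proofs of the Limit Theorems for\\ Rank Distance Covariance and Rank Energy}
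\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give short proofs of the main results of Deb and Sen on tests built from optimal transport ranks: rank distance covariance and rank energy are distribution-free under the null hypothesis, have universal weighted chi-square limits, and detect every fixed alternative. We keep the original assumptions, so no moments are required and the two sample sizes in the null limit may be arbitrarily unbalanced. Each statistic is the squared norm of a bilinear sample covariance in a Hilbert space. One variance identity for this covariance, together with a cell-by-cell matching of a uniform sample to the grid, reduces both null limits to the central limit theorem for i.i.d.\ vectors. No limit theorem for permutation statistics, $U$-statistics or empirical processes is used. The same matching gives a direct proof that the empirical ranks converge, from which consistency follows.
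\end{abstract}

\section{Introduction}\label{sec:intro}

We are concerned with two testing problems for multivariate data.

\smallskip
\noindent\textbf{(I) Independence}: From i.i.d.\ copies of $(X,Y)\in\R^{d_1}\times\R^{d_2}$, decide whether $X$ and $Y$ are independent.

\smallskip
\noindent\textbf{(II) Equality of distributions}: From two independent random samples in $\R^d$, decide whether they come from the same law.

\smallskip
Deb and Sen~\cite{DS} replace each observation by its \emph{rank}, the point of a fixed grid in the unit cube that it receives in an optimal assignment; this notion of rank originates in~\cite{CGHH,HBCM}. They then evaluate distance covariance~\cite{SRB} on the ranks for (I), and the energy statistic~\cite{BF,SR} for (II). Their main results are the limiting null distribution and the consistency of the first test~\cite[Theorems 4.1 and 4.2]{DS}, and the corresponding pair for the second~\cite[Theorems 4.3 and 4.4]{DS}. We prove all four, under the same numbers.

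Most of the work in~\cite{DS} goes into the null limits, because the ranks are dependent. For (I), that paper combines the combinatorial central limit theorem, an entropy argument for equicontinuity, and a truncation of a singular integral. For (II), it uses Stein's method and a second equicontinuity argument. Other routes have been found for closely related statistics. Shi, Drton and Han~\cite{SDH} prove a non-central limit theorem for multiply indexed permutation statistics. Shi, Hallin, Drton and Han~\cite{SHDH} simplify the derivation through a H\'ajek representation, which compares the rank statistic with a degenerate $U$-statistic in the population ranks, of order four for distance covariance. Deb, Bhattacharya and Sen~\cite{DBS} treat kernel two-sample statistics. The last two papers also cover score functions and local power, which we do not consider.

Our proof is closest to~\cite{SHDH}, and like it follows H\'ajek's idea~\cite{Hajek} of comparing ranks with i.i.d.\ uniform variables. We make the comparison \emph{before the norm is squared}, while the statistic is still a single sum that is linear in each of its two arguments. This has three consequences.

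\smallskip
\noindent\textbf{(i) One second moment handles the dependence}: The comparison error consists of two sample covariances, whose mean squares are given exactly by Lemma~\ref{lem:cov}. What remains is an i.i.d.\ sum and a negligible term. No moments, decompositions or limit theorems for statistics with several indices are needed.

\smallskip
\noindent\textbf{(ii) The null limits need no transport theory}: By distribution-freeness the data may be taken uniform on the cube. Uniform points are close to their ranks because an obvious matching to the grid is already cheap (Lemma~\ref{lem:match}).

\smallskip
\noindent\textbf{(iii) One argument gives all four theorems}: Problem (II) is the case in which one argument of the covariance is a list of group labels. Consistency follows on replacing the variance identity by the Cauchy--Schwarz inequality, and the central limit theorem by the strong law. It also needs the convergence of ranks for general data, which we prove directly from the matching (Theorem~\ref{thm:ranks}).

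\smallskip
The ingredients are classical. The Hilbert space form of distance covariance is due to Lyons~\cite{Lyons} and Sejdinovic et al.~\cite{SSGF}, and Lemma~\ref{lem:cov}(b) is the vector version of the variance formula for a linear permutation statistic (see e.g.,~\cite{WW}). Fern\'andez and Rivera~\cite{FR} advocate studying kernel tests in the Hilbert space itself. Their criterion asks for asymptotic normality in each direction and a tail bound; we need verify neither for the ranks.

Section~\ref{sec:ranks} deals with ranks, Section~\ref{sec:measures} with the two statistics, and Section~\ref{sec:tests} states the main theorems. Section~\ref{sec:disc} is a brief discussion. All proofs are in Appendix~\ref{sec:proofs}, and the textbook limit theorems that they use are stated in Appendix~\ref{sec:aux}.

\section{Multivariate ranks}\label{sec:ranks}

\subsection{Preliminaries and definitions}

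We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for a Hilbert space norm, and $\wto$ for weak convergence. The uniform law on $[0,1]^d$ is $\cU^d$, and $\Pac(\R^d)$ is the set of absolutely continuous laws on $\R^d$. A \emph{grid} $\mathcal H_n^d$ is a nonrandom set of $n$ points of $[0,1]^d$. A sequence of grids, not necessarily nested, is \emph{asymptotically uniform} if their empirical distributions converge weakly to $\cU^d$.

\begin{definition}[Empirical ranks]
The ranks of $x_1,\dots,x_n\in\R^d$ are an ordering $\hat u_1,\dots,\hat u_n$ of $\mathcal H_n^d$ that minimizes $\sum_i|x_i-\hat u_i|^2$, or equivalently maximizes $\sum_i\ip{x_i}{\hat u_i}$.
\end{definition}

The next result defines the population ranks that appear in the statements of the consistency theorems. It plays no part in the null limits.

\begin{prop}[McCann~\cite{McCann}]\label{prop:mccann}
For $\mu\in\Pac(\R^d)$ there is a convex function $\varphi:\R^d\to(-\infty,\infty]$, finite and differentiable $\mu$-a.e., whose gradient $R$ pushes $\mu$ to $\cU^d$. The map $R$ is unique $\mu$-a.e., and there is a Borel map $Q$ with $Q(R(x))=x$ for $\mu$-a.e.\ $x$.
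\end{prop}

We call $R$ the \emph{population rank map} of $\mu$, and fix a Borel version of it with values in $[0,1]^d$.

\subsection{Properties of the ranks}

Our first property is well known (see~\cite{HBCM,DS}). It is proved together with the second in Appendix~\ref{pf:basic}.

\begin{prop}[Distribution-freeness]\label{prop:free}
Let $X_1,\dots,X_n$ be i.i.d.\ with a law in $\Pac(\R^d)$. Their ranks $\hat U_1,\dots,\hat U_n$ are a.s.\ unique and form a uniformly random ordering of the grid, and the pairs $(X_i,\hat U_i)$ are exchangeable.
\end{prop}

In the following two results the points are nonrandom and may change with $n$, and the grids are asymptotically uniform.

\begin{lemma}[Matching]\label{lem:match}
If $u_1,\dots,u_n\in[0,1]^d$ and $n^{-1}\sum_i\delta_{u_i}\wto\cU^d$, then the ranks of these points satisfy $n^{-1}\sum_i|\hat u_i-u_i|\to0$.
\end{lemma}

\begin{theorem}[Convergence of ranks]\label{thm:ranks}
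Let $X\sim\mu\in\Pac(\R^d)$, and let $R$ be the population rank map of $\mu$. If $n^{-1}\sum_i\delta_{(x_i,R(x_i))}$ converges weakly to the law of $(X,R(X))$, then the ranks of $x_1,\dots,x_n$ satisfy $n^{-1}\sum_i|\hat u_i-R(x_i)|\to0$.
\end{theorem}

\begin{remark}[Earlier proofs]
An i.i.d.\ sample satisfies the hypothesis a.s., so Theorem~\ref{thm:ranks} contains~\cite[Theorem 2.1]{DS}. The proof there relies on McCann's results on the stability and uniqueness of cyclically monotone couplings; see~\cite{Segers} for a general theory. Our proof (Appendix~\ref{pf:ranks}) uses only the existence of $\varphi$. It compares $\varphi$ with Rockafellar's potential~\cite{Rock} for the assignment. Comparing two potentials is the usual way to prove uniqueness when moments exist (see~\cite[Chapter 2]{Villani}). We avoid moments by using the fact that two ordered random variables with the same law are equal.
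\end{remark}

\section{Rank-based measures as Hilbert space norms}\label{sec:measures}

\subsection{The dependence measure and the two-sample measure}

Let $w_d(dt)=dt/(\kappa_d|t|^{1+d})$ on $\R^d$, where $\kappa_d=\pi^{(1+d)/2}/\Gamma((1+d)/2)$. Then
\begin{equation}\label{eq:cos}
\int(1-\cos\ip{t}{u})\,w_d(dt)=|u|,\qquad u\in\R^d.
\end{equation}
Indeed, rotation and scaling show that the integral is a multiple of $|u|$, and $\kappa_d$ is the normalizing constant~\cite[Lemma 1]{SRB}.

\begin{definition}[Rank distance covariance]\label{def:rdcov}
Let $X,Y$ have population rank maps $R_1,R_2$, and put $U=R_1(X)$, $V=R_2(Y)$. Then
\[
\Rdcov^2(X,Y):=\iint\big|\E e^{\ii\ip tU+\ii\ip sV}-\E e^{\ii\ip tU}\,\E e^{\ii\ip sV}\big|^2\,w_{d_1}(dt)\,w_{d_2}(ds).
\]
For a sample $(X_i,Y_i)_{i\le n}$, let $\hat U_i$ be the ranks of the $X_i$'s and $\hat V_i$ those of the $Y_i$'s. Let $A$ and $B$ be the matrices $(|\hat U_k-\hat U_l|)_{k,l}$ and $(|\hat V_k-\hat V_l|)_{k,l}$ with the row and column means subtracted and the grand mean added. Then $\Rdcov_n^2:=n^{-2}\sum_{k,l}A_{kl}B_{kl}$.
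\end{definition}

Expanding the last sum gives the expression $S_1+S_2-2S_3$ of~\cite[(4.1)]{DS}. For laws $\rho_1,\rho_2$ on the cube, put $\mathcal E(\rho_1,\rho_2):=2\E|U-V|-\E|U-U'|-\E|V-V'|$, where $U,U'\sim\rho_1$ and $V,V'\sim\rho_2$ are all independent.

\begin{definition}[Rank energy]\label{def:re}
Let $X\sim\mu_X$ and $Y\sim\mu_Y$. For $\lambda\in(0,1)$, let $R_\lambda$ be the population rank map of $\lambda\mu_X+(1-\lambda)\mu_Y$. Then $\Ren_\lambda^2(X,Y)$ is the value of $\mathcal E$ at the laws of $U=R_\lambda(X)$ and $V=R_\lambda(Y)$. For samples $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$, let $N=m+n$, and let $\hat U_1,\dots,\hat U_N$ be the ranks of the pooled sample, in this order. Then $\Ren_{m,n}^2$ is the value of $\mathcal E$ at the empirical distributions of $(\hat U_i)_{i\le m}$ and $(\hat U_i)_{i>m}$.
\end{definition}

This is the form of $\Ren_\lambda^2$ in~\cite[Lemma 3.2(a)]{DS}, whose normalization matches the sample statistic. The integral over projections in~\cite[Definition 3.2]{DS} is a constant multiple of it~\cite{BF}.

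\subsection{A bilinear representation}

Let $\HH_d$ be the separable real Hilbert space of complex functions $f\in L^2(w_d)$ with $f(-t)=\overline{f(t)}$. With $U\sim\cU^d$, define $\Phi:[0,1]^d\to\HH_d$ by
\[
\Phi(u)(t):=e^{\ii\ip tu}-\E e^{\ii\ip tU}.
\]
We use the same letter in every dimension. By~\eqref{eq:cos} and Jensen's inequality,
\begin{equation}\label{eq:phi}
\|\Phi(u)-\Phi(u')\|^2=2|u-u'|,\qquad \|\Phi(u)\|^2\le2\sqrt d,\qquad \E\Phi(U)=0.
\end{equation}
Let $\tau_1^{(d)},\tau_2^{(d)},\dots$ be the eigenvalues of the covariance operator of $\Phi(U)$. They are nonnegative and summable, and depend on $d$ alone.

For $f\in\HH_{d_1}$ and $g\in\HH_{d_2}$, the function $(f\otimes g)(t,s)=f(t)g(s)$ lies in the space built in the same way from $w_{d_1}\otimes w_{d_2}$, and $\ip{f\otimes g}{f'\otimes g'}=\ip f{f'}\ip g{g'}$. We also allow $f\in\R$, in which case $f\otimes g=fg$. For lists of vectors $a=(a_1,\dots,a_n)$ and $b=(b_1,\dots,b_n)$ with averages $\bar a$ and $\bar b$, define the sample covariance and variance
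\[
C(a,b):=\frac1n\sum_{i=1}^n(a_i-\bar a)\otimes(b_i-\bar b)=\frac1n\sum_{i=1}^na_i\otimes b_i-\bar a\otimes\bar b,
\qquad v(a):=\frac1n\sum_{i=1}^n\|a_i-\bar a\|^2 .
\]
Since $v(a)\le n^{-1}\sum_i\|a_i\|^2$, lists of the form $a_i=\Phi(u_i)$ and $\hat a_i=\Phi(\hat u_i)$ satisfy
\begin{equation}\label{eq:v}
v(a)\le2\sqrt d,\qquad v(\hat a-a)\le\frac2n\sum_{i=1}^n|\hat u_i-u_i|.
\end{equation}
The next two lemmas are proved in Appendix~\ref{pf:lemmas}.

\begin{lemma}\label{lem:rep}
Put $\hat a_i=\Phi(\hat U_i)$ and $\hat b_i=\Phi(\hat V_i)$.
\begin{itemize}
\item[(a)] In Definition~\ref{def:rdcov}, $\Rdcov_n^2=\|C(\hat a,\hat b)\|^2$ and $\Rdcov^2(X,Y)=\|\E[\Phi(U)\otimes\Phi(V)]\|^2$. The latter is positive if $X$ and $Y$ are dependent.
\item[(b)] In Definition~\ref{def:re}, let $\ell_i=N/m$ for $i\le m$ and $\ell_i=-N/n$ for $m<i\le N$. Then $\Ren_{m,n}^2=\|C(\ell,\hat a)\|^2$ and $\Ren_\lambda^2(X,Y)=\|\E\Phi(U)-\E\Phi(V)\|^2$. The latter is positive if $\mu_X\ne\mu_Y$.
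\end{itemize}
\end{lemma}

The labels $\ell_i$ have average zero, and for every list $a$ of length $N$,
\begin{equation}\label{eq:label}
C(\ell,a)=\frac1m\sum_{i\le m}a_i-\frac1n\sum_{i>m}a_i,\qquad v(\ell)=\frac{N^2}{mn}.
\end{equation}

\begin{lemma}\label{lem:cov}
Let $a$ and $b$ be lists of length $n\ge2$.
\begin{itemize}
\item[(a)] $\|C(a,b)\|^2\le v(a)\,v(b)$.
\item[(b)] If $a$ and $b$ are independent bounded random lists and $b$ is exchangeable, then
\[
\E\|C(a,b)\|^2=\frac{\E v(a)\;\E v(b)}{n-1}.
\]
\end{itemize}
\end{lemma}

\begin{remark}[Why no rate is needed]
The factor $1/(n-1)$ in (b) cancels the scaling of the test statistic under the null hypothesis. Hence an error $\hat a-a$ with $\E v(\hat a-a)\to0$ is negligible, however slowly it tends to zero.
\end{remark}

\section{Distribution-free independence and two-sample testing}\label{sec:tests}

Below, $\alpha\in(0,1)$ is a fixed level, and the $Z_j$'s and $Z_{jk}$'s are independent standard normal variables.

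\subsection{Mutual independence testing}

Let $(X_i,Y_i)$, $i\ge1$, be i.i.d.\ copies of $(X,Y)$, with marginal laws $\mu_X$ and $\mu_Y$. Here $\mathrm H_0$ says that $X$ and $Y$ are independent. As in~\cite{DS}, we assume:

\smallskip
\textbf{(AP1)} $\mu_X\in\Pac(\R^{d_1})$ and $\mu_Y\in\Pac(\R^{d_2})$.

\textbf{(AP2)} The grids $\mathcal H_n^{d_1}$ and $\mathcal H_n^{d_2}$ are asymptotically uniform.

\begin{theorem}\label{thm:indnull}
Assume \textbf{(AP1)}, \textbf{(AP2)} and $\mathrm H_0$. For each $n$, the law of $\Rdcov_n^2$ does not depend on $\mu_X$ or $\mu_Y$. As $n\to\infty$,
\[
n\Rdcov_n^2\wto\sum_{j,k\ge1}\tau_j^{(d_1)}\tau_k^{(d_2)}Z_{jk}^2 .
\]
In particular, the limit is the same for all choices of the marginals and the grids.
\end{theorem}

The critical value of the test is $c_n:=\inf\{c>0:\PP_{\mathrm H_0}(n\Rdcov_n^2\ge c)\le\alpha\}$.

\begin{theorem}\label{thm:indcons}
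Assume \textbf{(AP1)} and \textbf{(AP2)}. Then $\Rdcov_n^2\asto\Rdcov^2(X,Y)$. If $X$ and $Y$ are dependent, then $\PP(n\Rdcov_n^2>c_n)\to1$.
\end{theorem}

See Appendices~\ref{pf:indnull} and~\ref{pf:cons} for the proofs.

\subsection{Two-sample testing}

Let $(X_i)$ and $(Y_j)$ be independent i.i.d.\ sequences with laws $\mu_X$ and $\mu_Y$, of which $m$ and $n$ terms are observed, and let $N=m+n$. Now $\mathrm H_0$ says that $\mu_X=\mu_Y$, and we assume:

\smallskip
\textbf{(AP3)} $\mu_X,\mu_Y\in\Pac(\R^d)$.

\textbf{(AP4)} The grids $\mathcal H_N^d$ are asymptotically uniform.

\begin{theorem}\label{thm:twonull}
Assume \textbf{(AP3)}, \textbf{(AP4)} and $\mathrm H_0$. For each $m$ and $n$, the law of $\Ren_{m,n}^2$ does not depend on $\mu_X$. As $\min(m,n)\to\infty$,
\[
\frac{mn}{N}\Ren_{m,n}^2\wto\sum_{j\ge1}\tau_j^{(d)}Z_j^2 .
\]
\end{theorem}

The critical value is $c_{m,n}:=\inf\{c>0:\PP_{\mathrm H_0}(mnN^{-1}\Ren_{m,n}^2\ge c)\le\alpha\}$.

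\begin{theorem}\label{thm:twocons}
Assume \textbf{(AP3)} and \textbf{(AP4)}, and let $N\to\infty$ with $m/N\to\lambda\in(0,1)$. Then $\Ren_{m,n}^2\asto\Ren_\lambda^2(X,Y)$. If $\mu_X\ne\mu_Y$, then $\PP(mnN^{-1}\Ren_{m,n}^2>c_{m,n})\to1$.
\end{theorem}

See Appendices~\ref{pf:twonull} and~\ref{pf:cons} for the proofs.

\section{Discussion}\label{sec:disc}

We have derived the null limits and the consistency of both tests from the i.i.d.\ central limit theorem and strong law. Once the statistics are written as in Lemma~\ref{lem:rep}, the proofs of convergence use only that $\Phi$ is bounded and H\"older continuous. They therefore apply to other kernels with such a feature map, the Gaussian kernel for example. The method does depend on bilinearity, and it does not cover the whole class of generalized symmetric covariances studied in~\cite{SHDH}.

\appendix

\section{Proofs}\label{sec:proofs}

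Sections~\ref{pf:basic}--\ref{pf:twonull} contain the complete proofs of the two null limits. Sections~\ref{pf:ranks} and~\ref{pf:cons} are needed only for consistency.

\subsection{Proofs of Proposition~\ref{prop:free} and Lemma~\ref{lem:match}}\label{pf:basic}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Two different orderings of the grid give the same value of $\sum_i\ip{x_i}{\hat u_i}$ only on a hyperplane of $\R^{nd}$, so the ranks are a.s.\ unique. Permuting the data therefore permutes the ranks in the same way, and the pairs are exchangeable. An exchangeable ordering of a fixed set is uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Fix $k$ and partition the cube into $k^d$ cubes of side $1/k$. Each cell contains $nk^{-d}+o(n)$ of the $u_i$'s and $nk^{-d}+o(n)$ grid points. Pair the two kinds of points within cells as far as possible, and pair the remaining $o(n)$ points arbitrarily. The mean squared distance in this matching is at most $d/k^2+o(1)$, and the ranks do at least as well. As $k$ is arbitrary, $n^{-1}\sum_i|\hat u_i-u_i|^2\to0$. The Cauchy--Schwarz inequality gives the claim.
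\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:rep} and~\ref{lem:cov}}\label{pf:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
By~\eqref{eq:phi}, $\ip{\Phi(u)}{\Phi(u')}=\frac12\|\Phi(u)\|^2+\frac12\|\Phi(u')\|^2-|u-u'|$. Hence, for signed measures $\rho,\rho'$ of total mass zero on the cube,
\begin{equation}\label{eq:polar}
\Big\langle\int\Phi\,d\rho,\int\Phi\,d\rho'\Big\rangle=-\iint|u-u'|\,\rho(du)\,\rho'(du').
\end{equation}

(a) Take $\rho=\delta_{\hat U_k}-n^{-1}\sum_i\delta_{\hat U_i}$, and $\rho'$ the same with $l$ in place of $k$. This shows that the Gram matrix of the centered list $\hat a$ is $-A$. Likewise that of $\hat b$ is $-B$, so $\|C(\hat a,\hat b)\|^2=n^{-2}\sum_{k,l}A_{kl}B_{kl}$. Since $U$ and $V$ are uniform, $\E[\Phi(U)\otimes\Phi(V)]$ is the continuous function inside the modulus in Definition~\ref{def:rdcov}. If its norm is zero, then $U$ and $V$ are independent. So are $X=Q_1(U)$ and $Y=Q_2(V)$, with $Q_1,Q_2$ from Proposition~\ref{prop:mccann}.

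(b) Taking $\rho=\rho'=\rho_1-\rho_2$ in~\eqref{eq:polar} gives $\mathcal E(\rho_1,\rho_2)=\|\int\Phi\,d\rho_1-\int\Phi\,d\rho_2\|^2$. With~\eqref{eq:label}, this proves both formulas. The function $\E\Phi(U)-\E\Phi(V)$ is the difference of two characteristic functions. If its norm is zero, then $U$ and $V$ have the same law, and so do $X=Q_\lambda(U)$ and $Y=Q_\lambda(V)$. These two equalities hold a.s.\ because $0<\lambda<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Centering the lists preserves $C$, $v$ and the hypotheses, so assume $\sum_ia_i=0$ and $\sum_ib_i=0$. Part (a) follows from $\|C(a,b)\|\le n^{-1}\sum_i\|a_i\|\|b_i\|$ and the Cauchy--Schwarz inequality.

For (b), put $\beta=\E v(b)$. By exchangeability, $\E\|b_i\|^2=\beta$, and $\E\ip{b_i}{b_j}$ has one value for all $i\ne j$. That value is $-\beta/(n-1)$, because $\sum_j\ip{b_i}{b_j}=0$. Also $\sum_{i\ne j}\ip{a_i}{a_j}=-\sum_i\|a_i\|^2=-nv(a)$. By independence,
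\[
\E\|C(a,b)\|^2=\frac1{n^2}\sum_{i,j}\E\ip{a_i}{a_j}\,\E\ip{b_i}{b_j}
=\frac{\E v(a)}{n}\Big(\beta+\frac{\beta}{n-1}\Big)=\frac{\beta\,\E v(a)}{n-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indnull}}\label{pf:indnull}

\begin{proof}
Under $\mathrm H_0$, Proposition~\ref{prop:free} shows that the two lists of ranks are independent uniform orderings of the grids, whatever the marginals. This proves the first claim. It also allows us to take as data two independent uniform samples, $U_i\sim\cU^{d_1}$ and $V_i\sim\cU^{d_2}$, with ranks $\hat U_i$ and $\hat V_i$. Put
\begin{equation}\label{eq:lists}
a_i=\Phi(U_i),\qquad \hat a_i=\Phi(\hat U_i),\qquad b_i=\Phi(V_i),\qquad \hat b_i=\Phi(\hat V_i).
\end{equation}
Lemma~\ref{lem:match} applies a.s.\ to each sample, by Proposition~\ref{prop:emp}. So~\eqref{eq:v} and bounded convergence give
\begin{equation}\label{eq:small}
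\E v(\hat a-a)\to0,\qquad \E v(\hat b-b)\to0.
\end{equation}
By bilinearity,
\begin{equation}\label{eq:split}
C(\hat a,\hat b)-C(a,b)=C(\hat a-a,\hat b)+C(a,\hat b-b).
\end{equation}
The pair $(a,\hat a)$ is independent of $(b,\hat b)$, and the lists $\hat b$ and $\hat b-b$ are exchangeable by Proposition~\ref{prop:free}. Lemma~\ref{lem:cov}(b) thus applies to both terms on the right, and
\[
n\,\E\|C(\hat a,\hat b)-C(a,b)\|^2\le\frac{2n}{n-1}\Big[\E v(\hat a-a)\,\E v(\hat b)+\E v(a)\,\E v(\hat b-b)\Big]\longrightarrow0
\]
by~\eqref{eq:v} and~\eqref{eq:small}. It remains to find the limit of
\[
\sqrt n\,C(a,b)=\frac1{\sqrt n}\sum_{i=1}^na_i\otimes b_i-\sqrt n\,\bar a\otimes\bar b .
\]
The last term has mean square $n\,\E\|\bar a\|^2\,\E\|\bar b\|^2=O(1/n)$. The vectors $a_i\otimes b_i$ are i.i.d., bounded and centered. By independence, their covariance operator is the tensor product of those of $a_1$ and $b_1$, and has eigenvalues $\tau_j^{(d_1)}\tau_k^{(d_2)}$. By Proposition~\ref{prop:clt} and Slutsky's lemma, $\sqrt n\,C(\hat a,\hat b)$ converges weakly to a centered Gaussian vector $G$ with this covariance. Lemma~\ref{lem:rep}(a) now gives $n\Rdcov_n^2\wto\|G\|^2$, which has the stated law.
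\end{proof}

\subsection{Proof of Theorem~\ref{thm:twonull}}\label{pf:twonull}

\begin{proof}
Under $\mathrm H_0$ the pooled sample is i.i.d., so Proposition~\ref{prop:free} gives the first claim and lets us take this sample to be $U_1,\dots,U_N\sim\cU^d$. Define $a$ and $\hat a$ by~\eqref{eq:lists}. By Lemma~\ref{lem:cov}(b), \eqref{eq:label} and~\eqref{eq:small},
\[
\frac{mn}{N}\,\E\|C(\ell,\hat a)-C(\ell,a)\|^2=\frac{N}{N-1}\,\E v(\hat a-a)\longrightarrow0.
\]
Moreover,
\[
\sqrt{\frac{mn}N}\,C(\ell,a)=\sqrt{\frac nN}\cdot\frac1{\sqrt m}\sum_{i\le m}a_i-\sqrt{\frac mN}\cdot\frac1{\sqrt n}\sum_{i>m}a_i .
\]
By Proposition~\ref{prop:clt}, the two normalized sums converge jointly to independent centered Gaussian vectors $G,G'$ with the covariance of $a_1$. Every subsequence has a further subsequence on which $m/N$ tends to some $\lambda\in[0,1]$. Along it, the last display converges weakly to $\sqrt{1-\lambda}\,G-\sqrt\lambda\,G'$, which has the law of $G$ for every $\lambda$. Hence $\sqrt{mn/N}\,C(\ell,\hat a)\wto G$ along the whole sequence. Take squared norms and use Lemma~\ref{lem:rep}(b).
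\end{proof}

\subsection{Proof of Theorem~\ref{thm:ranks}}\label{pf:ranks}

\begin{proof}
Give a step from index $i$ to index $j$ the weight $\ip{\hat u_i}{x_j-x_i}$. No cycle has positive weight, since passing each rank to the next point of such a cycle would increase $\sum_i\ip{x_i}{\hat u_i}$. Choose an index $k$ for which $|x_k|$ is smallest, and let $p_j$ be the largest weight of a walk from $k$ to $j$. Then $p_j$ is finite, $p_k=0$, and
\begin{equation}\label{eq:pot}
p_j-p_i\ge\ip{\hat u_i}{x_j-x_i}\qquad\text{for all }i,j.
\end{equation}
Setting either index equal to $k$ gives $|p_j|\le\sqrt d\,|x_j-x_k|\le2\sqrt d\,|x_j|$.

Lemma~\ref{lem:match}, applied to the points $R(x_j)$, provides a permutation $\sigma$ with
\begin{equation}\label{eq:sigma}
\frac1n\sum_{i=1}^n|\hat u_i-R(x_{\sigma(i)})|\to0.
\end{equation}
Let $I$ be uniform on $\{1,\dots,n\}$, and let $J=\sigma(I)$, which is also uniform. By the hypothesis and the bound on $p_j$, the random vectors
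\[
\big(x_I,\,R(x_I),\,p_I,\;x_J,\,R(x_J),\,p_J,\;\hat u_I\big),\qquad n\ge1,
\]
are tight. By the hypothesis and~\eqref{eq:sigma}, each subsequential weak limit has the form
\[
\big(X,\,R(X),\,T,\;X',\,R(X'),\,T',\;R(X')\big),
\]
where $X\sim\mu$, and $(X',T')$ has the same law as $(X,T)$. Almost surely,
\begin{equation}\label{eq:chain}
T'-T\;\ge\;\ip{R(X')}{X'-X}\;\ge\;\varphi(X')-\varphi(X).
\end{equation}
The first inequality holds because~\eqref{eq:pot} is a closed condition, and the second because $\varphi$ is convex with gradient $R(X')$ at $X'$.

Thus $T'-\varphi(X')\ge T-\varphi(X)$. These two random variables are a.s.\ finite and have the same law, so they are a.s.\ equal (apply $\arctan$ and take expectations). Hence equality holds throughout~\eqref{eq:chain}, which means that the supporting hyperplane of $\varphi$ at $X'$ also touches the graph at $X$. As $\varphi$ is a.s.\ differentiable at $X$, we get $R(X')=R(X)$ a.s.

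Every subsequential weak limit of $|\hat u_I-R(x_I)|$ is therefore zero. This variable is bounded by $\sqrt d$, so its mean $n^{-1}\sum_i|\hat u_i-R(x_i)|$ tends to zero.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:indcons} and~\ref{thm:twocons}}\label{pf:cons}

\begin{proof}[Proof of Theorem~\ref{thm:indcons}]
Use the lists~\eqref{eq:lists}, now with $U_i=R_1(X_i)$ and $V_i=R_2(Y_i)$, and with $\hat U_i,\hat V_i$ the ranks of the data. By Proposition~\ref{prop:emp}, Theorem~\ref{thm:ranks} applies a.s.\ to each marginal sample. So $v(\hat a-a)$ and $v(\hat b-b)$ tend to zero a.s., by~\eqref{eq:v}. Then~\eqref{eq:split} and Lemma~\ref{lem:cov}(a) give $C(\hat a,\hat b)-C(a,b)\asto0$, while the strong law gives $C(a,b)\asto\E[a_1\otimes b_1]$. By Lemma~\ref{lem:rep}(a), $\Rdcov_n^2\asto\Rdcov^2(X,Y)$.

Under dependence this limit is positive, so $n\Rdcov_n^2\asto\infty$. The sequence $c_n$ is bounded by Theorem~\ref{thm:indnull}, and the power tends to one.
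\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twocons}]
Let $W_1,\dots,W_N$ be the pooled sample, with ranks $\hat U_i$, and put $a_i=\Phi(R_\lambda(W_i))$ and $\hat a_i=\Phi(\hat U_i)$. Apply Proposition~\ref{prop:emp} to each of the two samples. Since $m/N\to\lambda$, the empirical distribution of the pairs $(W_i,R_\lambda(W_i))$ converges a.s.\ to the law of $(W,R_\lambda(W))$, where $W\sim\lambda\mu_X+(1-\lambda)\mu_Y$. Theorem~\ref{thm:ranks} and~\eqref{eq:v} give $v(\hat a-a)\asto0$. As $v(\ell)$ stays bounded, Lemma~\ref{lem:cov}(a) gives $C(\ell,\hat a)-C(\ell,a)\asto0$. By~\eqref{eq:label} and the strong law, $C(\ell,a)\asto\E\Phi(R_\lambda(X))-\E\Phi(R_\lambda(Y))$. Lemma~\ref{lem:rep}(b) now yields $\Ren_{m,n}^2\asto\Ren_\lambda^2(X,Y)$.

If $\mu_X\ne\mu_Y$ this limit is positive, so $mnN^{-1}\Ren_{m,n}^2\asto\infty$, while $c_{m,n}$ is bounded by Theorem~\ref{thm:twonull}.
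\end{proof}

\section{Auxiliary results}\label{sec:aux}

\begin{prop}[Empirical distributions; see~\cite{Var}]\label{prop:emp}
The empirical distributions of an i.i.d.\ sequence in a Euclidean space converge weakly to the common law, almost surely.
\end{prop}

\begin{prop}[Strong law and central limit theorem; see {\cite[Chapter 2]{Bosq}}]\label{prop:clt}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ in a separable real Hilbert space, with $\E\|\xi_1\|^2<\infty$. Then
\[
\frac1n\sum_{i=1}^n\xi_i\asto\E\xi_1\qquad\text{and}\qquad\frac1{\sqrt n}\sum_{i=1}^n(\xi_i-\E\xi_1)\wto G=\sum_j\sqrt{\eta_j}\,Z_jf_j ,
\]
where $(f_j)$ is an orthonormal eigenbasis of the covariance operator of $\xi_1$, and $(\eta_j)$ are the eigenvalues. In particular, $\|G\|^2=\sum_j\eta_jZ_j^2$.
\end{prop}

The second limit is an immediate consequence of the finite-dimensional central limit theorem. That theorem handles the first $k$ coordinates in the basis $(f_j)$, and for every $n$ the remaining coordinates have total mean square $\sum_{j>k}\eta_j$, which tends to zero as $k\to\infty$.

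\end{document}
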